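# Exact Analytical Solutions to the Initial Data Problem for Two Boosted, Spinning Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Hamiltonian and momentum constraints exactly for two Kerr black holes with arbitrary masses, spins and velocities, provided their separation $d$ is large enough compared with the total mass $M$. The solution is an attenuated Kerr-Schild superposition plus a power series in $M/d$, which we prove to converge. It is smooth, asymptotically flat and identical to Kerr around each hole. No elliptic equation is solved: every term follows from differentiations and one-dimensional integrations along the hyperbolas whose foci are the holes. For a suitable attenuation, in the frame where the two velocities are opposite, all these integrals can be done in closed form. The first-order term is elementary, and the term of order $k$ is a finite combination of multiple polylogarithms of weight at most $2k-1$. Truncation after $n$ terms leaves constraint violations that are uniformly of order $d^{-2}(M/d)^{n+1}$ and tend to zero geometrically in $n$.

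## I. INTRODUCTION

The waveforms used to interpret gravitational-wave observations of black hole mergers rest on numerical evolutions. Each evolution starts from a 3-metric $g_{ij}$ and an extrinsic curvature $K_{ij}$ obeying

$$R+K^2-K_{ij}K^{ij}=0,\qquad \nabla_j\left(K^{ij}-Kg^{ij}\right)=0. \tag{1}$$

For nonspinning holes momentarily at rest, Misner and Brill and Lindquist solved these equations analytically [1]. Once the holes move and spin, the equations are normally solved numerically [2].

Marronetti *et al.* [3] proposed an analytical alternative. They multiplied the superposed Kerr-Schild fields of Ref. [4] by attenuation functions. For a head-on collision at separation $10$ times the mass of one hole, they found the residuals small enough for second-order codes with grid spacings down to one eighth of that mass. These residuals are fixed, however, and dominate when the grid is refined further.

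Later analytical data are also approximate. They include perturbative solutions of the Bowen-York problem, now carried to third order in spins and momenta [5], matched post-Newtonian metrics [6], and superpositions along post-Newtonian orbits [7].

Exact data containing several Kerr regions are known to exist through gluing theorems [8–11]. The closest to the present work are those of Mao, Oh and Tao [10], which Shen and Wan [11] applied to boosted Kerr sectors with prescribed parameters. There the solution is the limit of an iteration, and each step is a three-dimensional integral that is estimated but not evaluated.

Here we obtain such solutions explicitly. We invert the linearized constraints by integrating along curves, as in Refs. [10,12], but we use a single curve through each point and do not average over curves. The resulting operator loses a derivative, so the usual convergence argument fails. We show that in suitable variables each lost derivative comes with two integrations, and that this restores convergence. We also choose the curves so that both boosted Kerr fields are rational along them at every order in $M/d$, which gives the closed form. To our knowledge this is the first exact solution of (1) for a generic moving, spinning binary as a convergent series of closed-form terms.

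## II. KERR-SCHILD SLICING AND THE CONSTRAINTS

In its rest frame $(X^0,\mathbf X)$, a hole of mass $M_A$ and specific angular momentum $\mathbf a=\mathbf a_A$ has the metric $-(dX^0)^2+d\mathbf X^2+2Hl^2$, where

$$H=\frac{M_Ar^3}{r^4+(\mathbf a\cdot\mathbf X)^2},\qquad l=dX^0+\frac{r\mathbf X-\mathbf a\times\mathbf X+(\mathbf a\cdot\mathbf X)\,\mathbf a/r}{r^2+a^2}\cdot d\mathbf X,$$

$$r^2=\tfrac12(\mathbf X^2-a^2)+\sqrt{\tfrac14(\mathbf X^2-a^2)^2+(\mathbf a\cdot\mathbf X)^2}. \tag{2}$$

We give hole $A=1,2$ a position $\mathbf x_A$ and a velocity $\mathbf v_A$, with Lorentz factor $\gamma_A$. Since $H>0$, the laboratory slice $t=0$ is spacelike and carries an exact solution of (1) away from the disk $r=0$. On this slice the rest-frame position $\mathbf X_A$ is an affine function of the laboratory position $\mathbf x$, and

$$\mathbf X_A^2=|\mathbf x-\mathbf x_A|^2+\gamma_A^2\,[\mathbf v_A\cdot(\mathbf x-\mathbf x_A)]^2. \tag{3}$$

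We define the separation as $d=|\mathbf X_1(\mathbf x_2)|$ and take $d/2$ as the unit of length. Our coordinates $\xi^i$ are the components of $\mathbf X_1$, rotated and translated so that holes 1 and 2 lie at $(0,0,-1)$ and $(0,0,1)$. Components and derivatives $\partial_i$ refer to $\xi$. The flat laboratory metric is then a constant matrix $e_{ij}$.

Let $\rho_A$ be the Euclidean distance in $\xi$ to hole $A$. Then $|\mathbf X_1|=\rho_1$. Because (3) is even in the velocity, we also have

$$|\mathbf X_2|=\rho_2\qquad\text{if }\mathbf v_2=\pm\mathbf v_1. \tag{4}$$

Any two velocities are opposite in the rest frame of the sum of the two 4-velocities. Condition (4) is therefore a choice of frame. It does not restrict the masses, the spins or the relative velocity.

With $M=M_1+M_2$, the expansion parameter is $\epsilon=2M/d$. We write $M_A=\epsilon\nu_A$ and $\mathbf a_A=\epsilon\hat{\mathbf a}_A$, and hold $\nu_A$, $\hat{\mathbf a}_A$ and $\mathbf v_A$ fixed.

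As unknowns we take $u=(G,\Pi)$, where

$$G^{ij}=|e|\,e^{ij}-|g|\,g^{ij},\qquad \Pi^{ij}=|g|^{1/2}\left(K^{ij}-Kg^{ij}\right)$$

and $|g|=\det g_{ij}$. The density $\mathfrak g^{ij}=|g|g^{ij}$ is the one occurring in the Landau-Lifshitz superpotential [13]. It determines the metric through $g=(\det\mathfrak g)^{1/2}\mathfrak g^{-1}$.

The second-derivative part of $R$ is $(g^{ik}g^{jl}-g^{ij}g^{kl})\partial_i\partial_jg_{kl}$, while $\partial\mathfrak g^{ij}=|g|(g^{ij}g^{kl}-g^{ik}g^{jl})\partial g_{kl}$. Hence $Q=|g|R+\partial_i\partial_j\mathfrak g^{ij}$ contains no second derivatives and is quadratic in first derivatives. Multiplied by $|g|$ and $|g|^{1/2}$ respectively, the constraints become

$$\Phi(u)\equiv Lu+N(u)=0,\qquad Lu=\left(\partial_i\partial_jG^{ij},\ \partial_j\Pi^{ij}\right), \tag{5}$$

$$N(u)=\left(Q-\Pi^{ij}\Pi_{ij}+\tfrac12(\Pi^i{}_i)^2,\ \ \Gamma^i_{jk}\Pi^{jk}\right).$$

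We will use only that $N$ is a quadratic form in $(\partial G,\Pi)$ whose coefficients are analytic functions of $G$ near $G=0$.

Let $u_A$ denote the data of hole $A$ alone. They vanish at $\epsilon=0$. By (2), each of their Taylor coefficients in $\epsilon$ is a polynomial in $\xi$ and $1/|\mathbf X_A|$.

## III. ATTENUATED SUPERPOSITION

Introduce prolate spheroidal coordinates $\lambda\ge1$, $|\mu|\le1$ and $\varphi$ by

$$\rho_{1}=\lambda+\mu,\quad \rho_2=\lambda-\mu,\quad \xi^1+i\xi^2=\sqrt{(\lambda^2-1)(1-\mu^2)}\,e^{i\varphi},\quad \xi^3=\lambda\mu .$$

The volume element is $d^3\xi=\rho_1\rho_2\,d\lambda\,d\mu\,d\varphi$.

Let $b(x)=e^{-1/x}$ for $x>0$ and $b(x)=0$ otherwise. The function $s(x)=b(x)/[b(x)+b(1-x)]$ rises smoothly from 0 to 1 on $[0,1]$. Following the idea of Ref. [3], we start from

$$\tilde u=B_1u_1+B_2u_2,\qquad B_1=1-\chi\,s(\tfrac12+\mu),\qquad B_2=1-\chi\,s(\tfrac12-\mu). \tag{6}$$

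We treat two choices of $\chi$.

* *Bounded attenuation*, $\chi=s(3-\lambda)$. Then $\tilde u=u_A$ on the cores $D_1=\{\mu\le-\frac12,\ \lambda\le2\}$ and $D_2=\{\mu\ge\frac12,\ \lambda\le2\}$. For $\lambda\ge3$ we have the plain superposition $\tilde u=u_1+u_2$.
* *Unbounded attenuation*, $\chi=1$. The cores are $D_1=\{\mu\le-\frac12\}$ and $D_2=\{\mu\ge\frac12\}$. They extend to infinity, like the cones of Carlotto and Schoen [9].

In both cases $D_A$ contains the ball $\rho_A\le\frac12$. For small $\epsilon$ it therefore contains the singular disk of hole $A$, and also its horizon if $|\mathbf a_A|\le M_A$. Outside the cores, $\rho_A\ge\lambda/2$.

Attenuation alone leaves a residual linear in the masses. For example, holes at rest have $\Pi_A^{ij}=-4\epsilon\nu_An_A^in_A^j/\rho_A^2+O(\epsilon^2)$, where $n_A=\nabla\rho_A$. With $\chi=1$ the momentum residual is $\epsilon F_1^i+O(\epsilon^2)$, where

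$$F_1^i=\frac{4(1-\mu^2)\,s'(\frac12+\mu)}{\rho_1\rho_2}\sum_A\frac{\nu_An_A^i}{\rho_A^2}. \tag{7}$$

In physical units this residual is of order $M/d^3$.

## IV. CORRECTION METHOD

The curves of constant $(\mu,\varphi)$ are hyperbolas that run from the segment joining the holes to infinity. Once outside the cores, such a curve never enters one. Let $\mathcal D$ be the space of smooth functions on $\mathbb R^3$ that vanish on both cores. For $f\in\mathcal D$ define

$$T^if=\frac{\partial_\lambda\xi^i}{\rho_1\rho_2}\int_1^\lambda(\rho_1\rho_2f)(\lambda',\mu,\varphi)\,d\lambda'. \tag{8}$$

This field vanishes on the cores, and the form of the volume element gives $\partial_iT^if=f$.

To see that it is regular on the axis, we divide the exterior of the cores into closed *sectors*. Each has coordinates $y\in\mathbb R^m$ and $\theta\in\mathbb R^{3-m}$, with $d^3\xi=J\,d^my\,d^{3-m}\theta$:

| Sector | $m$ | $y$ | $\theta$ | $J$ |
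|---|---|---|---|---|
| $-\frac12\le\mu\le\frac12$ | 2 | $\sqrt{\lambda^2-1}\,(\cos\varphi,\sin\varphi)$ | $\mu$ | $\rho_1\rho_2/\lambda$ |
| $\pm\mu\ge\frac12,\ \lambda\ge2$ | 1 | $\lambda-2$ | $\sqrt{1-\mu^2}\,(\cos\varphi,\sin\varphi)$ | $\pm\rho_1\rho_2/\mu$ |

The two sectors in the second row occur only for bounded attenuation. In every sector, (8) reads

$$T^if=\frac1J\frac{\partial\xi^i}{\partial y^a}\,y^aI,\qquad I=\int_0^1\tau^{m-1}(Jf)(\tau y,\theta)\,d\tau. \tag{9}$$

With $m=2$ this formula holds on the whole open set $|\mu|<1$. With $m=1$ it holds on $|\mu|>\frac12$, $\lambda>1$. These sets and the interiors of the cores cover $\mathbb R^3$, so $T^i$ maps $\mathcal D$ into itself.

For $f=(f^0,f^i)\in\mathcal D^4$, put $A^{ikj}=T^j(T^kf^i-T^if^k)$ and define the pair of symmetric tensors

$$Sf=\left(T^{(i}T^{j)}f^0,\ \ T^{(i}f^{j)}+\tfrac12\partial_k\left(A^{ikj}+A^{jki}\right)\right). \tag{10}$$

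The last term is Belinfante's symmetrization [14]. The double divergence of the first entry is $f^0$. Since $A^{jki}$ is antisymmetric in $j,k$, the divergence of the second entry is

$$\tfrac12\left(f^i+\partial_jT^if^j\right)+\tfrac12\left(f^i-\partial_kT^if^k\right)=f^i .$$

Thus $LSf=f$.

We now set $u=\tilde u-SF$. The constraints become

$$F=\mathcal N(\epsilon,F)\equiv L\tilde u+N(\tilde u-SF). \tag{11}$$

Because $N$ is at least quadratic, this can be solved order by order. Writing $[\epsilon^k]$ for the Taylor coefficient, we obtain

$$F_k=[\epsilon^k]\,\mathcal N\Big(\epsilon,\sum_{1\le j<k}\epsilon^jF_j\Big),\qquad u=\tilde u-\sum_{k\ge1}\epsilon^kSF_k. \tag{12}$$

Each $F_k$ belongs to $\mathcal D^4$. Indeed, if the earlier terms do, then $F_k$ is smooth away from the two centers. On $D_A$ it equals $[\epsilon^k]\Phi(u_A)=0$, so it extends by zero to the centers.

The value of $SF_k$ at a point depends only on $\tilde u$ and its derivatives along the hyperbola through that point. As an example, the integral in (8) for the axial component of (7) is

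$$\int_1^\lambda\rho_1\rho_2F_1^3\,d\lambda'=2(1-\mu^2)(\lambda^2-1)\,s'(\tfrac12+\mu)\left(\frac{\nu_1}{\rho_1^2}-\frac{\nu_2}{\rho_2^2}\right).$$

## V. RESULTS

Let $u^{(n)}$ be the series (12) truncated after $k=n$.

**Theorem.** *There are constants $\epsilon_0>0$ and $C$, depending only on upper bounds for $\gamma_A$ and $|\hat{\mathbf a}_A|$, such that the following holds for $0<\epsilon\le\epsilon_0$ and for either attenuation.*

*(i) The series (12) converges with all its derivatives. Its sum is a smooth solution of (1) on $\mathbb R^3$ minus the two singular disks, and it equals the data of hole $A$ on $D_A$.*

*(ii) For every $n\ge0$, and uniformly in space,*

$$|u^{(n)}-u|+|\Phi(u^{(n)})|\le C\left(\frac{\epsilon}{2\epsilon_0}\right)^{n+1}. \tag{13}$$

*(iii) At infinity, $g-e=O(\lambda^{-1}\ln\lambda)$ and $K=O(\lambda^{-2}\ln\lambda)$, and each derivative gains a factor $\lambda^{-1}$. The logarithms are absent for bounded attenuation. The ADM 4-momentum is $\sum_AM_A\gamma_A(1,\mathbf v_A)+O(M^2/d)$.*

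*(iv) Suppose that the attenuation is unbounded and $\mathbf v_2=\pm\mathbf v_1$. Put $z=\lambda+\sqrt{\lambda^2-1}$ and $\zeta=\mu+i\sqrt{1-\mu^2}$. Then $SF_k$ is a finite linear combination of multiple polylogarithms of $z$, of weight at most $2k-1$, with letters in*

$$\Sigma=\{0,\ \pm1,\ \pm\zeta,\ \pm\zeta^{-1}\}.$$

*The coefficients are rational in $z$ and $\zeta$, and polynomial in $e^{\pm i\varphi}$ and in $s(\frac12+\mu)$ and its derivatives. In particular, $u^{(1)}$ is elementary.*

### A. Estimates for the line integrals

The operator $T$ does not smooth across the hyperbolas, so the right side of (11) loses a derivative of $F$. However, $F$ enters it only through $TF$, $TTF$ and $\partial TTF$. We construct norms in which two integrations compensate exactly for one derivative. They are Gevrey norms with a shrinking radius, a device familiar from weakly hyperbolic equations and from the abstract Cauchy-Kovalevskaya theorem [15].

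Fix a sector and let $\langle y\rangle=(1+|y|^2)^{1/2}$, which is comparable to $\lambda$. Set

$$\delta=\tfrac1{10},\qquad \sigma(y)=\sigma_0\exp\left[(1+|y|)^{-\delta}\right],$$

where $\sigma_0>0$ is chosen below. For a derivative $\partial^\alpha$ in $(y,\theta)$, let $\ell$ be its total order and $\ell_y$ its order in $y$. For real $p$ and integer $j\ge0$, let $E_{p,j}$ be the Banach space of complex smooth functions on the sector with finite norm

$$\|f\|_{p,j}=\sup_{\alpha,y,\theta}\ \frac{(1+\ell)^j\,\sigma(y)^\ell}{(\ell!)^2}\,\langle y\rangle^{p+\ell_y}\,|\partial^\alpha f|.$$

These spaces become smaller as $p$ or $j$ increases.

Around each point of the sector, consider the complex polydisk with radii $\eta\langle y\rangle$ in $y$ and $\eta$ in $\theta$, for a small fixed $\eta$. If $f$ is holomorphic and $O(\lambda^{-p})$ on these polydisks, Cauchy's estimate gives

$$|\partial^\alpha f|\le C\,\ell!\,\eta^{-\ell}\langle y\rangle^{-p-\ell_y}.$$

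Hence $f\in E_{p,j}$ for every $j$.

By the explicit coordinate formulas, this applies to $\partial\xi/\partial y=O(1)$, $\partial\xi/\partial\theta=O(\lambda)$ and $J^{\pm1}=O(\lambda^{\pm(3-m)})$. By Cramer's rule it also applies to $\partial y/\partial\xi=O(1)$ and $\partial\theta/\partial\xi=O(\lambda^{-1})$.

**Lemma.**

*(a) $\|fh\|_{p+p',j}\le3\|f\|_{p,j}\|h\|_{p',j}$.*

*(b) $\partial_i:E_{p,j+2}\to E_{p+1,j}$ is bounded.*

*(c) For $p<3$, the operator $T^i:E_{p,j}\to E_{p-1-\delta,\,j+1}$ defined by (9) is bounded.*

*Proof.* (a) Apply Leibniz's rule. The terms with $k$ derivatives on $f$ have total multiplicity $\binom\ell k$. The claim follows from $1+\ell\le(1+k)(1+\ell-k)$ and

$$\sum_{k=0}^\ell\binom\ell k\,(k!)^2\,((\ell-k)!)^2=(\ell!)^2\sum_{k=0}^\ell\binom\ell k^{-1}\le3(\ell!)^2 .$$

(b) We have $((\ell+1)!)^2=(\ell+1)^2(\ell!)^2$ and $\sigma\ge\sigma_0$. Therefore $\partial/\partial y$ maps $E_{p,j+2}$ boundedly to $E_{p+1,j}$, and $\partial/\partial\theta$ maps it boundedly to $E_{p,j}$. The chain rule and (a) give the claim.

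(c) Let $h=Jf\in E_{q,j}$, where $q=p-3+m<m$, and normalize $\|h\|_{q,j}=1$. For $0\le\tau\le1$ we have $\tau\langle y\rangle\le\langle\tau y\rangle\le\langle y\rangle$. The mean value theorem gives

$$\frac{\sigma(y)}{\sigma(\tau y)}\le e^{-\kappa(1-\tau)},\qquad \kappa=\frac{\delta|y|}{(1+|y|)^{1+\delta}}\le1 .$$

Inserting these bounds in $\partial^\alpha I=\int_0^1\tau^{m-1+\ell_y}(\partial^\alpha h)(\tau y,\theta)\,d\tau$, we find

$$|\partial^\alpha I|\le\frac{(\ell!)^2\,\langle y\rangle^{-q-\ell_y}}{(1+\ell)^j\,\sigma(y)^\ell}\int_0^1\tau^{\beta}e^{-\ell\kappa(1-\tau)}d\tau, \tag{14}$$

where $\beta=m-1-\max(q,0)>-1$. Splitting the integral at $\tau=\frac12$ shows that it is at most $C/(1+\ell\kappa)$.

Now

$$\partial^\alpha(y^aI)=y^a\partial^\alpha I+\alpha_a\,\partial^{\alpha'}I,$$

where $\alpha_a$ counts the $y^a$ derivatives in $\alpha$ and $\alpha'$ has one fewer of them. In the first term, $\kappa\le1$ implies

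$$\frac{|y|}{1+\ell\kappa}=\frac{(1+|y|)^{1+\delta}}{\delta}\,\frac{\kappa}{1+\ell\kappa}\le\frac{C\langle y\rangle^{1+\delta}}{1+\ell}.$$

In the second term we use (14) at order $\ell-1$, together with $\alpha_a((\ell-1)!)^2\le(\ell!)^2/\ell$.

Both terms thus gain a factor $(1+\ell)^{-1}$ at the cost of at most $C\langle y\rangle^{1+\delta}$. Hence $y^aI$ is bounded in $E_{q-1-\delta,j+1}$. Multiplication by $J^{-1}\partial\xi^i/\partial y^a\in E_{3-m,j+1}$ proves (c). ∎

### B. Convergence and residuals

We first estimate $\tilde u$. On a sector, $\mathbf X_A^2$ is comparable to $\lambda^2$. On each polydisk it changes by a relative amount $O(\eta)$. By (2), $u_A$ is then holomorphic on the polydisks and in a fixed complex disk $|\epsilon|\le\epsilon_1$. After reducing $\eta$, it satisfies $G_A=O(\lambda^{-1})$ and $\Pi_A=O(\lambda^{-2})$ there. Here we used that time derivatives of a boosted Kerr metric equal spatial derivatives along $-\mathbf v_A$. Cauchy's estimate in $\epsilon$ shows that $u_A$ is a convergent power series in $E_{1,j}\times E_{2,j}$ for every $j$.

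The function $b$ is of Gevrey class 2. This class is closed under products, reciprocals of nonvanishing functions and composition with analytic maps [16]. Since $\chi$ is constant for large $y$, it follows that

$$|\partial^\alpha B_A|\le C^{\ell+1}(\ell!)^2\langle y\rangle^{-\ell_y}.$$

Choose $\sigma_0$ so that $C\sigma\le\frac12$. Then $B_A\in E_{0,j}$ for every $j$. Consequently $\tilde u$ is holomorphic in $\epsilon$ with values in $E_{1,j}\times E_{2,j}$, and $L\tilde u$ is holomorphic with values in $E_{3,0}$. Both vanish at $\epsilon=0$.

For $F\in E=(E_{2.9,\,0})^4$, the Lemma gives bounded maps

$$F\mapsto TF\in E_{1.8,\,1},\qquad F\mapsto TTF\in E_{0.7,\,2},\qquad F\mapsto\partial TTF\in E_{1.7,\,0}.$$

Thus $(G,\Pi)=\tilde u-SF$ has $G\in E_{0.7,\,2}$ and $\partial G,\Pi\in E_{1.7,\,0}$. For small $(\epsilon,F)$, the coefficients of the quadratic form $N$ are convergent power series in $G$ in the algebra $E_{0,0}$. Therefore

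$$N(\tilde u-SF)\in(E_{3.4,\,0})^4\subset E,\qquad \|N(\tilde u-SF)\|_{3.4,\,0}\le C\left(|\epsilon|+\|F\|_E\right)^2. \tag{15}$$

It follows that $\mathcal N$ is a holomorphic map from a neighborhood of the origin of $\mathbb C\times E$ to $E$, with $\mathcal N(0,0)=0$ and $D_F\mathcal N(0,0)=0$. The holomorphic implicit function theorem gives a solution $F(\epsilon)$ of (11), with $F(0)=0$, on a disk $|\epsilon|\le\epsilon_2$. Its Taylor coefficients obey (12), so they are the restrictions of the $F_k$ to the sector. Hence

$$\|F_k\|_E\le C\epsilon_2^{-k}. \tag{16}$$

All constants are uniform for $0\le\nu_A\le1$ and bounded $\gamma_A$ and $|\hat{\mathbf a}_A|$.

The terms $SF_k$ are real and smooth on $\mathbb R^3$, and they vanish on the cores. They are controlled by (16) on each of the finitely many sectors. Their series therefore converges with all derivatives on $\mathbb R^3$.

Take $\epsilon_0\le\epsilon_2/2$ so small that the singular disks lie inside the cores, that $\mathfrak g$ is positive definite on the sectors, and that all partial sums $F^{(n)}=\sum_{k\le n}\epsilon^kF_k$ lie in a ball where $\mathcal N$ is Lipschitz in $F$. This proves (i).

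By (16), $\|F-F^{(n)}\|_E\le C(\epsilon/2\epsilon_0)^{n+1}$, which bounds $u^{(n)}-u=S(F-F^{(n)})$. Moreover,

$$\Phi(u^{(n)})=\mathcal N(\epsilon,F^{(n)})-F^{(n)}=\left[\mathcal N(\epsilon,F^{(n)})-\mathcal N(\epsilon,F)\right]+\left[F-F^{(n)}\right].$$

The Lipschitz bound now proves (ii).

### C. Behavior at infinity

In this subsection each $O$-estimate is understood to gain $\lambda^{-1}$ per Cartesian derivative. By (11) and (15), $F=O(\lambda^{-3})$. For bounded attenuation, $L\tilde u=-N(u_1)-N(u_2)$ when $\lambda\ge3$, so $F=O(\lambda^{-3.4})$.

If $f=O(\lambda^{-p})$, differentiating (9) gives

$$|\partial^\alpha I|\le C_\alpha\langle y\rangle^{-\ell_y}\int_0^1\tau^{m-1}\langle\tau y\rangle^{3-m-p}\,d\tau .$$

Hence $Tf$ is $O(\lambda^{1-p})$ for $p<3$, $O(\lambda^{-2}\ln\lambda)$ for $p=3$, and $O(\lambda^{-2})$ for $p>3$. A logarithmic factor in $f$ is carried along unchanged when $p<3$. Applying this twice in (10) gives the stated falloff.

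In laboratory coordinates, $16\pi P^0$ and $8\pi P^i$ are the fluxes at infinity of $\partial_jG^{ij}$ and $\Pi^{ij}$. Outside the balls $\rho_A\le\frac12$, the divergences of these fields are $Lu=-N(u)=O(\epsilon^2\lambda^{-3.4})$, which is integrable. So the flux at infinity equals the sum of the fluxes through the two spheres $\rho_A=\frac12$, up to $O(\epsilon^2)$.

On each sphere $u$ and its derivatives agree with those of $u_A$. The same argument applied to $u_A$ alone identifies that flux with the 4-momentum $M_A\gamma_A(1,\mathbf v_A)$ of a boosted Kerr hole, again up to $O(\epsilon^2)$. Restoring the unit of length proves (iii).

### D. Closed form

The multiple polylogarithms of weight $w$ with base point 1 are defined by

$$\mathcal L(c_1,\dots,c_w;z)=\int_1^z\frac{\mathcal L(c_2,\dots,c_w;z')}{z'-c_1}\,dz',$$

with $\mathcal L=1$ for $w=0$ and with $\mathcal L(1,\dots,1;z)=\ln^w(z-1)/w!$. We use two standard properties [17]. A product of two such functions, of weights $w$ and $w'$, is a sum of functions of weight $w+w'$. Also, with $c_0=z$ and $c_{w+1}=1$,

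$$d\mathcal L(c_1,\dots,c_w;z)=\sum_{i=1}^w\mathcal L(c_1,\dots,\widehat{c_i},\dots,c_w;z)\left[d\ln(c_{i-1}-c_i)-d\ln(c_{i+1}-c_i)\right]. \tag{17}$$

The hat denotes omission, and logarithms of identically vanishing differences are dropped.

Let $\mathcal R$ be the ring generated, over the rational functions of $\zeta$, by $z$, by $(z-c)^{-1}$ for $c\in\Sigma$, by $e^{\pm i\varphi}$, and by $s(\frac12+\mu)$ and its derivatives. Let $\mathcal P_w$ be the $\mathcal R$-span of the polylogarithms of weight at most $w$ with letters in $\Sigma$. The proof has four steps.

*The Taylor coefficients of $\tilde u$ lie in $\mathcal R$.* We have

$$\lambda=\frac{z^2+1}{2z},\qquad \sqrt{\lambda^2-1}=\frac{z^2-1}{2z},\qquad \rho_{1,2}=\frac{(z\pm\zeta)(z\pm\zeta^{-1})}{2z}.$$

So $\xi^i\in\mathcal R$, and $\rho_1$, $\rho_2$ and $d\lambda/dz=(z^2-1)/2z^2$ are invertible in $\mathcal R$. By (4), the Taylor coefficients of $u_A$ are polynomials in $\xi$ and $1/\rho_A$. Finally, $B_2=1-B_1=s(\frac12+\mu)$ when $\chi=1$.

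*Products and derivatives stay in the class.* The product property gives $\mathcal P_w\mathcal P_{w'}\subset\mathcal P_{w+w'}$. The Jacobian of $\xi$ with respect to $(z,\zeta,\varphi)$ is invertible in $\mathcal R$. Thus $\partial_i$ is a combination of $\partial_z$, $\partial_\zeta$ and $\partial_\varphi$ with coefficients in $\mathcal R$. By (17), $\partial_i\mathcal P_w\subset\mathcal P_w$.

*Integration raises the weight by at most one.* Let $h\in\mathcal P_w$ be bounded near $z=1$, and expand its coefficients in partial fractions in $z$. A simple pole times a polylogarithm integrates to a polylogarithm of the next weight. Every other term can be integrated by parts, which lowers the weight of the remaining integrand. By induction, $h$ has a primitive in $\mathcal P_{w+1}$. Its limit at $z=1$ is the constant term of its expansion in powers of $z-1$ and $\ln(z-1)$, and this term lies in $\mathcal R$. Hence $\int_1^zh\,dz'\in\mathcal P_{w+1}$.

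*The operator $S$ raises the weight by at most one.* Exchanging the order of integration turns a double application of (8) into a single integral:

$$T^iT^jf=\frac{\partial_\lambda\xi^i}{\rho_1\rho_2}\int_1^\lambda\left[\xi^j(\lambda)-\xi^j(\lambda')\right](\rho_1\rho_2f)(\lambda')\,d\lambda' .$$

So both $T$ and $TT$, and therefore $S$, map smooth elements of $\mathcal P_w$ into $\mathcal P_{w+1}$.

We can now argue by induction on $k$. First, $F_1=[\epsilon]L\tilde u\in\mathcal P_0$, so $SF_1\in\mathcal P_1$. Suppose that $SF_j\in\mathcal P_{2j-1}$ for $j<k$. Each nonlinear term of $F_k$ is a product of at least two factors whose orders $k_i\ge1$ add up to $k$. Its weight is at most $\sum_i(2k_i-1)\le2k-2$. Hence $SF_k\in\mathcal P_{2k-1}$.

Individual summands may be singular on the segment $z=1$, or on the plane $\mu=0$ where some letters coincide. These singularities cancel in the sum, because $SF_k$ was shown to be smooth in Sec. IV. This proves (iv) and completes the proof of the Theorem. ∎

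## VI. CONCLUSIONS

The attenuated Kerr-Schild superposition (6) is the leading term of an exact solution of the constraints. Its residual is of order $M/d^3$. One correction reduces this to $O(M^2/d^4)$, and $n$ corrections reduce it to $O(M^{n+1}/d^{n+3})$. The residual vanishes identically around both holes at every order. No expansion in the velocities is made, and neither the dimensionless spins nor the mass ratio need be small.

The bound (13) is pointwise, so it also controls the maximum and averaged norms used in Ref. [3]. At a fixed separation with $\epsilon\le\epsilon_0$, a tolerance proportional to any power of the grid spacing $h$ is met with $O(\ln(M/h))$ terms. The analytical data can therefore be used at any resolution.

Two limitations remain. We have not evaluated $\epsilon_0$, so the theorem does not say whether the series converges at the particular separation tested numerically in Ref. [3]. Also, the holes carry no tidal deformation and the data should be expected to contain spurious radiation, especially with unbounded attenuation. We make no claim that they model the past history of an inspiral.
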